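\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\title{Transient analysis of many-server queues with general patience times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Laplace transform of the time-dependent queue length distribution is known for the Erlang A model, in which interarrival, service and patience times are all exponential. We obtain it, in terms of explicit series, for the $GI/M/m+GI$ queue, with arbitrary interarrival and patience distributions and an arbitrary initial state. The solution extends to Markov renewal arrivals and phase-type service times. For Poisson arrivals and exponential service we prove that all singularities to the right of minus the total service rate are real simple poles, and that this half-plane cannot be enlarged. This gives a spectral expansion in the time domain. We also obtain the steady state and the first passage time of the waiting time.
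\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Callers hang up and patients leave waiting rooms when delays become too long. The standard description of such systems is the Erlang A model, or $M/M/m+M$ queue \cite{GMR}, in which each customer has an exponential patience time. Measured patience times are not exponential \cite{Brown}, and their distribution affects performance \cite{ZM}. Moreover, staffing intervals are often too short for a steady state to be reached \cite{FGT}. It is therefore natural to ask for the time-dependent behavior under general assumptions.

Let $N(t)$ be the number of customers at time $t$ in a first-come first-served queue with $m$ servers. For the Erlang A model, Knessl and van Leeuwaarden \cite[Theorems 1 and 2]{KvL} expressed the Laplace transform of $\Prob[N(t)=n]$ through contour integrals of hypergeometric type. Their method needs $N(t)$ to be a birth-death process with piecewise linear rates. Once the patience times are not exponential, $N(t)$ is not Markovian, and the age of every waiting customer matters. The main contribution of this paper is an exact solution for arbitrary patience and interarrival distributions, with no density, moment or stability assumption. The formulas are scalar for exponential service times, and involve finite matrices for phase-type service times and Markov renewal arrivals.

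Most exact results for non-exponential patience concern the steady state. For Poisson arrivals, Baccelli and H\'ebuterne \cite{BH} found the stationary waiting time and Brandt and Brandt \cite{BB99} the stationary queue length. For other arrival processes, constant patience is treated in \cite{Swensen,CKZ,KT}. Gursoy, Adli Mehr and Akar \cite{GMA} and He and Wu \cite{HW} use fluid queues to handle the stationary $MAP/M/m+GI$ and $MAP/PH/m+GI$ models. These methods are exact for discrete patience distributions, and \cite{GMA} also approximates first passage times of the waiting time. Busy periods of the single-server model with Poisson arrivals are studied in \cite{BPSZ,BB13}. Recent work on the transient regime \cite{FGT} keeps exponential patience, and recent work on renewal arrivals \cite{You} gives stationary approximations. We know of no earlier exact expression for the transient queue length distribution, even for the $M/M/m+GI$ queue.

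Several of our tools are borrowed. The recursion for offered waiting times is classical \cite{Daley,BBH}, as are series solutions of the resulting integral equation for the stationary $M/GI/1+GI$ queue. Following the age of the customer who last entered service is an idea from the matrix-analytic literature \cite{VH,HW}. The states with idle servers are handled by the binomial moments of Tak\'acs \cite{Takacs}. What we add is a reduction of the whole transient problem to one integro-differential equation with one boundary condition, and a series solution that converges for every patience distribution. For Poisson arrivals we then apply an argument of Weyl--Titchmarsh type \cite[Chapter 9]{CL}. It shows that part of the real spectral structure of birth-death queues \cite{KM,vLK} survives under general patience.

Two questions remain open. For service times that are not of phase type we obtain only approximations with an error bound; a closed form would include one for the $M/G/m$ queue. Also, our first passage result concerns the waiting time. We do not extend the first passage result of \cite{KvL} for the queue length.

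In Section~\ref{sec2} we solve the $GI/M/m+GI$ queue (Theorem~\ref{thm1}) and specialize to the steady state, to Poisson arrivals and to the Erlang A model. Section~\ref{sec3} treats phase-type service and Markov renewal arrivals (Theorem~\ref{thm2}). Section~\ref{sec4} gives the spectral representation (Theorem~\ref{thm3}), and Section~\ref{sec5} the first passage times (Theorem~\ref{thm4}).

\section{Transient distribution}\label{sec2}

Customers $j=1,2,\dots$ arrive at times $T_j$, where $T_0=0$ and the gaps $T_{j+1}-T_j$ are i.i.d.\ with a law $A$ on $(0,\infty)$. Service times are exponential with mean $1$. A customer who finds all servers busy leaves if it is still waiting when its patience time $\tau_j\in[0,\infty]$ runs out. The $\tau_j$ are i.i.d.\ with distribution function $G$, and $\Gb=1-G$. Arrival, service and patience times are independent.

We start from $N(0)=n_0$. If $n_0>m$, the waiting customers have residual patience times $t_1,\dots,t_{n_0-m}\in(0,\infty]$, listed from the head of the queue. A random initial state is covered by averaging, and a different law for $T_1$ by restarting at $T_1$. We take $N$ right-continuous and set
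\[
p_n(t)=\Prob[N(t)=n],\qquad \hP_n(\theta)=\int_0^\infty e^{-\theta t}p_n(t)\,dt,\qquad s=m+\theta .
\]
Unless stated otherwise $\theta>0$, and integrals without limits are over $(0,\infty)$. The renewal measure and the basic transforms are
\[
U=\sum_{j\ge1}A^{*j},\qquad \alpha(z)=\int e^{-za}A(da),\qquad u(z)=\int e^{-za}U(da)=\frac{\alpha(z)}{1-\alpha(z)} .
\]
Note that $u(z)\to0$ as $z\to+\infty$.

We need two elementary quantities. The first is the probability $\pi_k(x)$ that exactly $k$ indices $j\ge1$ satisfy $T_j\le x<T_j+\tau_j$. By inclusion and exclusion,
\begin{equation}\label{pi}
\pi_k(x)=\sum_{r\ge k}(-1)^{r-k}\binom rk\int_{a_1+\dots+a_r\le x}\ \prod_{i=1}^r\Gb(x-a_1-\dots-a_i)\,U(da_1)\cdots U(da_r).
\end{equation}
The $r$-fold integral is at most $e^{zx}u(z)^r$ for every $z>0$, so the series converges. We put $\pi_k=0$ for $k<0$.

The second describes the initial customers. Let $V$ be the first time at which fewer than $m$ of them remain. For $n_0\ge m$ put $\chi_0(x)=e^{-mx}$, $v_0=m\chi_0$ and
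\begin{equation}\label{chi}
\chi_i(x)=\int_0^{\min(x,t_i)}v_{i-1}(y)e^{-m(x-y)}dy,\qquad v_i(x)=v_{i-1}(x)\one\{x\ge t_i\}+m\chi_i(x).
\end{equation}
By induction, $v_{i-1}$ is the density of the time at which a server becomes available to the $i$th waiting customer. Also, $\chi_i(x)$ is the probability that $V>x$ and that this customer is the last to have entered service by time $x$ (for $i=0$, that none has). Thus $V$ has density $v=v_{n_0-m}$, and $\zeta(x)=e^{mx}v(x)$ is piecewise polynomial. With $\ell_i(x)=\#\{l>i:t_l>x\}$, the transform of $\Prob[N(t)=m+k,\ V>t]$ is
\begin{equation}\label{J}
J_k=\int e^{-\theta x}\sum_{i=0}^{n_0-m}\chi_i(x)\,\pi_{k-\ell_i(x)}(x)\,dx .
\end{equation}
For $n_0<m$ we have $V=0$, and we set $v=\zeta=0$ and $J_k=0$.

We now derive the basic equations. Let $W_j$ be the time from $T_j$ until fewer than $m$ predecessors of customer $j$ remain. Define $W_j^+$ in the same way with customer $j$ included, and put $W_0^+=V$. Neither quantity depends on later customers, and
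\begin{equation}\label{lindley}
W_{j+1}=\max\{0,\ W_j^+-(T_{j+1}-T_j)\}.
\end{equation}
Suppose that customer $j$ finds exactly $m-1$ others, or that $0<W_j<\tau_j$. Then it takes the last free server, and $W_j^+-W_j$ is the time to the next service completion. This time is exponential with rate $m$ and independent of $(T_j,W_j,\tau_j)$. In all other cases $W_j^+=W_j$. By induction, $W_j$ and $W_j^+$ have densities on $(0,\infty)$. For $0\le n<m$ and $x>0$ define
\begin{align*}
q_n&=\sum_{j\ge1}\E\big[e^{-\theta T_j};N(T_j-)=n\big],&
f(x)&=\sum_{j\ge1}\E\big[e^{-\theta(T_j+x)};W_j\le x<W_j^+\big],\\
\nu(x)\,dx&=\sum_{j\ge1}\E\big[e^{-\theta(T_j+x)};W_j\in dx\big],&
\nu^+(x)\,dx&=\sum_{j\ge0}\E\big[e^{-\theta(T_j+x)};W_j^+\in dx\big],
\end{align*}
and put $q_{-1}=0$. The description of $W_j^+$ gives
\begin{align}
f(x)&=q_{m-1}e^{-sx}+\int_0^xe^{-s(x-y)}\Gb(y)\nu(y)\,dy,\label{e1}\\
\nu^+(x)&=e^{-\theta x}v(x)+mf(x)+G(x)\nu(x).\label{e2}
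\end{align}
If $W_{j+1}>0$ then $T_{j+1}+W_{j+1}=T_j+W_j^+$ by \eqref{lindley}, so that
\begin{equation}\label{e3}
\nu(y)=\int\nu^+(y+a)\,A(da).
\end{equation}
If $W_{j+1}=0$, then between $T_j+W_j^+$ and $T_{j+1}$ the customers present leave independently at rate $1$. There are $m-1$ of them initially when $W_j^+>0$. Hence, with $\delta$ the Kronecker symbol,
\begin{equation}\label{e4}
q_n=\sum_{l=0}^{m-1}[\delta(l,n_0)+q_{l-1}]\,Y_{ln}(0)+\int\nu^+(x)Y_{m-1,n}(x)\,dx,
\end{equation}
where
\[
Y_{ln}(x)=\int_{(x,\infty)}\binom ln e^{-(\theta+n)(a-x)}\big(1-e^{-(a-x)}\big)^{l-n}A(da).
\]
Every arrival either finds a free server or has $W_j>0$, so
\begin{equation}\label{norm}
\|(q,\nu)\|:=\sum_{n<m}|q_n|+\int e^{\theta y}|\nu(y)|\,dy=u(\theta)<\infty .
\end{equation}

The system \eqref{e1}--\eqref{e4} has only one solution of finite norm. Indeed, the difference of two solutions satisfies the system without the terms $v$ and $\delta(l,n_0)$. For this difference, \eqref{e1} gives $m\int e^{\theta x}|f|\le|q_{m-1}|+\int e^{\theta y}\Gb|\nu|$. Using first \eqref{e3}--\eqref{e4} and then \eqref{e2}, we get
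\begin{equation}\label{contr}
\|(q,\nu)\|\le\alpha(\theta)\Big[\sum_{n\le m-2}|q_n|+\int e^{\theta x}|\nu^+(x)|\,dx\Big]\le\alpha(\theta)\|(q,\nu)\| .
\end{equation}
Since $\alpha(\theta)<1$, the difference vanishes.

Next we express $\hP_n$ through $f$ and $q$. All servers are busy exactly on the disjoint intervals $[0,V)$ and $[T_j+W_j,T_j+W_j^+)$, $j\ge1$. At a time $T_j+x$ in the $j$th interval, the queue consists of those $i>j$ with $T_i\le T_j+x<T_i+\tau_i$. Their number has law $\pi_k(x)$ and is independent of $(T_j,W_j,W_j^+)$. Therefore
\begin{equation}\label{outhigh}
\hP_{m+k}=J_k+\int f(x)\pi_k(x)\,dx,\qquad k\ge0.
\end{equation}
For $0\le r<m$ let
\[
\gamma_r=\sum_{n<m}\binom nrq_n,\qquad \iota_r=\binom{n_0}r\one\{n_0<m\},\qquad \gamma_{-1}=0 .
\]
The process $\binom{N(t)}r\one\{N(t)<m\}$ jumps at arrivals that find a free server, and at service completions from states $n\le m$, which occur at rate $n$. Adding up its expected discounted jumps gives
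\begin{equation}\label{outlow}
(\theta+r)\sum_{n<m}\binom nr\hP_n=\iota_r+\gamma_{r-1}-\binom mrq_{m-1}+m\binom{m-1}r\hP_m .
\end{equation}

It remains to construct a solution of \eqref{e1}--\eqref{e4}. Suppose that $\phi$ is locally absolutely continuous, that $\phi'(x)=O(e^{mx/2})$, and that
\begin{equation}\label{main}
\phi'=\cU(m\phi-\phi'+\zeta),\qquad\text{where}\quad \cU g(x)=\Gb(x)\int e^{-sa}g(x+a)\,U(da).
\end{equation}
Put
\begin{equation}\label{ansatz}
f=e^{-sx}\phi,\qquad h=e^{-sx}(m\phi-\phi'+\zeta),\qquad \nu(y)=\int h(y+a)\,U(da),\qquad \nu^+=\nu+h .
\end{equation}
Then $\nu(y)=O(e^{-(\theta+m/2)y})$, so the norm in \eqref{norm} is finite. Equation \eqref{e3} follows from $U=A+A*U$. Equation \eqref{main} says that $\Gb\nu=e^{-sx}\phi'$. This gives \eqref{e2}, and it gives \eqref{e1} provided that $q_{m-1}=\phi(0)$.

To deal with \eqref{e4}, let $u_r=u(\theta+r)$ and
\[
\Omega_r(x)=\int_{(x,\infty)}e^{-(\theta+r)(a-x)}U(da).
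\]
Let $\omega_r$ be the same integral with $A$ in place of $U$. Conditioning on $T_1$ gives
\[
\Omega_r(x)=(1+u_r)\omega_r(x)+\int_{(0,x]}\Omega_r(x-a)A(da).
\]
Integrating this against $\nu^+$ and using \eqref{e3}, we find $(1+u_r)\int\nu^+\omega_r=\int h\Omega_r$. We also have
\[
\sum_n\binom nrY_{ln}=\binom lr\omega_r,\qquad \sum_{l<m}\binom lrq_{l-1}=\gamma_r+\gamma_{r-1}-\binom mrq_{m-1}.
\]
Now multiply \eqref{e4} by $\binom nr$, sum over $n$, and use $1+u_r=1/(1-\omega_r(0))$. Since $\gamma_{m-1}=q_{m-1}$, equation \eqref{e4} and the condition $q_{m-1}=\phi(0)$ are together equivalent to
\begin{equation}\label{rec}
\gamma_r=u_r\Big[\iota_r+\gamma_{r-1}-\binom mr\phi(0)\Big]+\binom{m-1}r\int h\Omega_r\quad(0\le r<m),\qquad \gamma_{m-1}=\phi(0).
\end{equation}
We introduce
\begin{equation}\label{F}
d_r=\prod_{i=0}^{r-1}\frac1{u_i},\qquad \cF_n=\sum_{r=0}^n\binom nrd_r,\qquad \Xi(x)=\sum_{r=0}^{m-1}\binom{m-1}rd_{r+1}\Omega_r(x).
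\end{equation}
After multiplication by $d_{r+1}$ the recurrence telescopes, and
\begin{equation}\label{gamma}
\gamma_r=\frac1{d_{r+1}}\sum_{i=0}^r\Big\{d_i\Big[\iota_i-\binom mi\phi(0)\Big]+\binom{m-1}id_{i+1}\int h\Omega_i\Big\}.
\end{equation}
The last condition in \eqref{rec} then becomes the single boundary condition
\begin{equation}\label{bc}
\cB[\phi]:=\cF_m\phi(0)-\int e^{-sx}(m\phi-\phi')\,\Xi\,dx=\cF_{n_0}\one\{n_0<m\}+\int e^{-sx}\zeta\,\Xi\,dx .
\end{equation}

We solve \eqref{main} by a series. For later use we allow complex $s$ with $\Ree s\ge\sigma>0$. Choose $0<\varepsilon<\sigma$ and $b\ge0$ such that
\begin{equation}\label{cond}
\beta:=\Gb(b)(1+m/\varepsilon)\,u(\sigma-\varepsilon)<1 .
\end{equation}
Writing $\phi(x)=C+\int_b^x\psi$ turns \eqref{main} into
\[
\psi=\cU(mC+\zeta)-\cK\psi,\qquad \cK\psi=\cU\Big(\psi+m\int_{\,\cdot}^b\psi\Big).
\]
Take $\kappa$ so large that $(1+m/\kappa)u(\kappa)\le\frac14$, and let $w_0=4(1+m/\varepsilon)u(\sigma-\varepsilon)e^{\varepsilon b}$. Define the weight
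\[
w(x)=w_0e^{\kappa(b-x)}\quad(x<b),\qquad w(x)=e^{\varepsilon x}\quad(x\ge b).
\]
If $|\psi|\le w$, then $|\psi(y)|+m|\int_y^b\psi|$ is at most $(1+m/\varepsilon)w(y)$ for $y\ge b$, and at most $(1+m/\kappa)w(y)$ for $y<b$. It follows that
\begin{equation}\label{Kbound}
|\cK\psi(x)|\le\beta w(x)\quad(x\ge b),\qquad |\cK\psi(x)|\le\tfrac14w(x)+\tfrac14w_0\le\tfrac12w(x)\quad(x<b).
\end{equation}
So $\cK$ is a contraction for the norm $\sup|\psi|/w$, uniformly in $\Ree s\ge\sigma$. The solutions of \eqref{main} with $\phi'=O(e^{\varepsilon x})$ are therefore exactly the functions $C\Phi+\Psi$, where
\begin{equation}\label{series}
\Phi(x)=1+\sum_{k\ge0}\int_b^x(-\cK)^k\cU m,\qquad \Psi(x)=\sum_{k\ge0}\int_b^x(-\cK)^k\cU\zeta .
\end{equation}
Both series converge geometrically and are analytic in $s$.

For $\theta>0$ we take $\sigma=s$ and $\varepsilon=m/2$. If $\cB[\Phi]$ vanished, then $\Phi$ would give a solution of the homogeneous system with $f(b)\ne0$, contradicting \eqref{contr}. Thus \eqref{bc} determines $C$, and by uniqueness we have found the true $f$ and $q$. Inserting them into \eqref{outhigh} and \eqref{outlow}, and inverting the binomial moments, we arrive at the following result.

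\begin{theorem}\label{thm1}
Consider the $GI/M/m+GI$ queue with any initial state. Let $\theta>0$ and $b\ge0$ satisfy $3\,\Gb(b)\,u(\theta+m/2)<1$. Then $\Delta:=\cB[\Phi]\ne0$. With
\begin{equation}\label{C}
C=\frac1\Delta\Big[\cF_{n_0}\one\{n_0<m\}+\int e^{-sx}\zeta\,\Xi\,dx-\cB[\Psi]\Big],\qquad \phi=C\Phi+\Psi,
\end{equation}
the Laplace transform of the time-dependent distribution is
\begin{align}
\hP_n(\theta)&=J_{n-m}+\int_0^\infty e^{-sx}\phi(x)\pi_{n-m}(x)\,dx,&& n\ge m,\label{high}\\
\hP_n(\theta)&=\sum_{r=n}^{m-1}\frac{(-1)^{r-n}}{\theta+r}\binom rn\Big[\iota_r+\gamma_{r-1}-\binom mr\phi(0)+m\binom{m-1}r\hP_m(\theta)\Big],&& n<m.\label{low}
\end{align}
Here $\Phi$ and $\Psi$ are the series \eqref{series}, and $\pi_k$, $J_k$, $\cF_n$, $\Xi$, $\gamma_r$, $\cB$ are given by \eqref{pi}, \eqref{J} and \eqref{F}--\eqref{bc}.
\end{theorem}

The condition on $b$ does not restrict the model. If $\Prob[\tau_1=\infty]=0$, one value of $b$ serves for all $\theta>0$. Otherwise the condition holds for all large $\theta$, and these values determine $p_n(t)$.

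The result simplifies when nobody is waiting at time $0$. If $n_0<m$ then $\Psi=0$. If $n_0=m$ then $\zeta=m$ and $J_k=\int e^{-sx}\pi_k$, and $\phi+1$ solves the homogeneous form of \eqref{main} with $\cB[\phi+1]=\cF_m$. In both cases
\begin{equation}\label{simple}
\hP_n(\theta)=\frac{\cF_{n_0}}{\Delta}\int_0^\infty e^{-sx}\Phi(x)\pi_{n-m}(x)\,dx,\qquad n_0\le m\le n .
\end{equation}

We turn to special cases. In \eqref{C}--\eqref{simple} we may replace $\Phi$ by any nonzero multiple, and for finite mean patience there is a natural choice.

\begin{corollary}\label{cor1}
If $\E\tau_1<\infty$, then $\Phi$ is a nonzero multiple of
\begin{equation}\label{Phiinf}
\Phi_\infty(x)=1+mu(s)\sum_{k\ge1}(-1)^k\int_x^\infty\!\!\int\!\cdots\!\int\prod_{i=0}^{k-1}\Gb(y+a_1+\dots+a_i)\,K(da_1)\cdots K(da_{k-1})\,dy,
\end{equation}
where $K(da)=e^{-sa}U(da)+m\big(\int_{(0,a]}e^{-st}U(dt)\big)da$. The series converges faster than any geometric series. For $\Gb(x)=e^{-\eta x}$ and any interarrival law it equals
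\begin{equation}\label{Phiexp}
\Phi_\infty(x)=\sum_{k\ge0}(-1)^k\frac{(m/\eta)_k}{k!}\,e^{-k\eta x}\prod_{i=0}^{k-1}u(s+i\eta),
\end{equation}
with $(\cdot)_k$ the rising factorial.
\end{corollary}

To see this, put $b=\infty$ in the definition of $\cK$, so that $\cK\psi(x)=\Gb(x)\int\psi(x+a)K(da)$. Use the weight $w(x)=\Gb(x)e^{-\kappa\min(x,c)}$. We have $\int e^{-\kappa a}K(da)=(1+m/\kappa)u(s+\kappa)$, and $K$ gives mass at most $(1+m)u(s)$ to any unit interval. Splitting the integral at $x+a=c$ shows that the norm of $\cK$ is at most
\[
(1+m/\kappa)u(s+\kappa)+(1+m)u(s)\sum_{i\ge0}\Gb(c+i).
\]
This is arbitrarily small for large $\kappa$ and $c$. Hence $1-\int_x^\infty\sum_k(-\cK)^k\cU m$, which is \eqref{Phiinf}, converges as claimed. It solves the homogeneous form of \eqref{main}, has a bounded derivative and tends to $1$, so it is a nonzero multiple of $\Phi$. The transform of $K$, taken at $\kappa=\eta,\dots,(k-1)\eta$, gives \eqref{Phiexp}.

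Next we let $\theta\to0$.

\begin{corollary}\label{cor2}
Let $\tau_1$ be finite almost surely and let $A$ have finite mean $1/\rho$. Evaluate $\Phi$ and $\Omega_r$, $r\ge1$, at $\theta=0$. Put $\bar h=e^{-mx}(m\Phi-\Phi')$, $\bar\gamma_{m-1}=\Phi(0)$, and for $r=m-1,\dots,1$,
\[
\bar\gamma_{r-1}=\binom mr\Phi(0)+\frac1{u(r)}\Big[\bar\gamma_r-\binom{m-1}r\int\bar h\Omega_r\Big].
\]
Let $Z=\bar\gamma_0+\int\bar h(x)U((0,x))\,dx$. For every initial state the limits $\bar p_n=\lim_{t\to\infty}t^{-1}\int_0^tp_n$ exist and sum to $1$, and
\[
\bar p_n=\frac\rho Z\int e^{-mx}\Phi\,\pi_{n-m}\,dx\quad(n\ge m),\qquad
\bar p_n=\frac\rho{nZ}\sum_{r=n-1}^{m-1}(-1)^{r-n+1}\binom r{n-1}\bar\gamma_r\quad(0<n<m).
\]
\end{corollary}

To prove this, run \eqref{rec} downwards from $\gamma_{m-1}=\phi(0)$. Only indices $r\ge1$ occur, so $\gamma_r=C(\bar\gamma_r+o(1))+O(1)$ as $\theta\to0$. In the same way \eqref{norm} reads $u(\theta)=C(Z+o(1))+O(1)$. For $n_0=0$ the $O(1)$ term is absent and $0\le C=e^{sb}f(b)\le e^{sb}u(\theta)$, which shows that $Z>0$. Since $\theta u(\theta)\to\rho$, we get $\theta C\to\rho/Z$ for every initial state.

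The limits of $\theta\hP_n$ for $n\ge m$, and of their sum, now follow from \eqref{high}. For $0<n<m$, counting crossings between $n-1$ and $n$ gives $|n\hP_n-q_{n-1}|\le1$, and the limit of $\theta\hP_n$ follows from that of $\theta q_{n-1}$. The case $n=0$ follows from $\theta\sum_n\hP_n=1$. Finally, by Karamata's theorem \cite[XIII.5]{Feller}, a nonnegative function $p$ with $\theta\int e^{-\theta t}p(t)\,dt\to c$ as $\theta\to0$ satisfies $t^{-1}\int_0^tp\to c$.

For Poisson arrivals, \eqref{simple} has exactly the form found in \cite{KvL}, with a new function $H_n$.

\begin{corollary}\label{cor3}
For the $M/M/m+GI$ queue with arrival rate $\rho$, let $\Lambda(x)=\rho\int_0^x\Gb$ and
\[
F_n=\sum_{l=0}^n\frac{\rho^{n-l}(\theta)_l}{(n-l)!\,l!},\qquad H_{m-1}=\frac{\Phi(0)}\rho,\qquad H_{m+k}=\int e^{-sx-\Lambda(x)}\frac{\Lambda(x)^k}{k!}\Phi(x)\,dx .
\]
Then
\begin{equation}\label{poisson}
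\hP_n(\theta)=\frac{n_0!}{m!}\,\rho^{m-n_0-1}\frac{F_{n_0}H_n}{F_mH_{m-1}-F_{m-1}H_m},\qquad n_0\le m\le n .
\end{equation}
\end{corollary}

Here $U(da)=\rho\,da$ and $\Omega_r=u_r=\rho/(\theta+r)$. Hence $\cF_n=n!\rho^{-n}F_n$ and $\Xi=\cF_{m-1}$, and $\pi_k(x)$ is the Poisson law with mean $\Lambda(x)$. Put
\[
f_1(x)=e^{-sx}\Phi(x),\qquad f_2(x)=\int_x^\infty e^{-sy}(m\Phi-\Phi')\,dy .
\]
The homogeneous form of \eqref{main} and the definition of $\Delta$ become
\begin{equation}\label{ode}
f_1'=-sf_1+\Lambda'f_2,\qquad f_2'=-mf_1+\Lambda'f_2,\qquad \Delta=\cF_mf_1(0)-\cF_{m-1}f_2(0).
\end{equation}
Integrating $(e^{-\Lambda}f_2)'=-me^{-\Lambda}f_1$ gives $f_2(0)=mH_m$, and \eqref{poisson} follows from \eqref{simple}.

For the Erlang A model, \eqref{Phiexp} is ${}_1F_1(m/\eta;s/\eta;-\rho e^{-\eta x}/\eta)$. Kummer's transformation and a beta integral in the variable $e^{-\eta x}$ then give
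\[
H_{m+k}=\frac{e^{-\rho/\eta}}\eta\Big(\frac\rho\eta\Big)^k\frac{\Gamma(s/\eta)}{\Gamma(s/\eta+k+1)}\,{}_1F_1\Big(\frac\theta\eta;\frac s\eta+k+1;\frac\rho\eta\Big),\qquad k\ge-1 .
\]
Up to a factor independent of $k$, this is the contour integral $H_{m+k}(\theta;m)$ of \cite{KvL}, as one sees by expanding its integrand in powers of $1/z$. The initial states with $n_0>m$ in \cite{KvL} correspond to independent exponential $t_i$.

\section{Phase-type service and Markov renewal arrivals}\label{sec3}

Now let each arrival carry a type from a finite set, with a given type at time $0$. Let $A(da)$ be the matrix whose $(i,l)$ entry is the probability that the next gap lies in $da\subset(0,\infty)$ and the next type is $l$, given the present type $i$. Again $U=\sum_{j\ge1}A^{*j}$. This covers renewal processes and Markovian arrival processes. Service times are i.i.d.\ of phase type, patience times are as before, and both are independent of the arrivals.

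A \emph{configuration} lists the number of busy servers in each phase. It is \emph{full} if $m$ servers are busy and \emph{open} otherwise. As long as no service starts, the configuration is a Markov chain with generator
\[
\begin{pmatrix}S&E\\0&L\end{pmatrix},
\]
where full configurations are listed first. The start of a service is described by a stochastic matrix $(B\ \ B')$ from open configurations to full and open ones. All these matrices, and $A$, act on row vectors indexed by pairs (type, configuration), each on its own coordinate. We use the $\ell^1$ norm for row vectors and the induced norm for matrices. Let $\bar u(z)$ be the sum of the entries of $\int e^{-za}U(da)$. It is finite for $z>0$ and tends to $0$ as $z\to\infty$. Fix $c_0,\varepsilon>0$ with $\|e^{Sx}\|\le c_0e^{-2\varepsilon x}$ for $x\ge0$.

Let $\iota$ and $\iota'$ be the open and full parts of the unit vector of the initial pair. For $n_0\ge m$ we replace \eqref{chi} by $\chi_0=\iota'e^{Sx}$, $v_0=\chi_0E$ and
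\[
\chi_i(x)=\int_0^{\min(x,t_i)}v_{i-1}(y)Be^{S(x-y)}dy,\qquad v_i=v_{i-1}\one\{x\ge t_i\}+\chi_iE .
\]
Then $v=v_{n_0-m}=O(e^{-\varepsilon x})$. As before, $v=0$ if $n_0<m$. Formula \eqref{pi}, applied to a column of ones, defines a column vector $\pi_k(x)$, and $J_k$ is still given by \eqref{J}.

We define $q$, $f$, $\nu$ and $\nu^+$ as in Section~\ref{sec2}, but also record the type of customer $j$ and a configuration. For $q$ and $\nu$ this is the configuration of the predecessors of $j$ at time $T_j+W_j$. For $f$ and $\nu^+$ it is the configuration at time $T_j+x$, with customer $j$ included. Given the type of $j$, later arrivals are independent of everything recorded. Given the configuration, so is the further course of the services in progress. The arguments for \eqref{e1}--\eqref{e4} therefore give
\begin{align}
f(x)&=qBe^{(S-\theta)x}+\int_0^x\Gb(y)\nu(y)Be^{(S-\theta)(x-y)}dy,\label{m1}\\
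\nu^+&=e^{-\theta x}v+fE+G\nu,\qquad \nu(y)=\int\nu^+(y+a)A(da),\label{m2}\\
q&=(\iota+qB')Y(0)+\int\nu^+(x)Y(x)\,dx,\qquad Y(x)=\int_{(x,\infty)}e^{(L-\theta)(a-x)}A(da).\label{m3}
\end{align}
The matrices $\int e^{Sx}E\,dx$, $e^{Lx}$ and $(B\ \ B')$ are stochastic. Hence \eqref{contr} holds with $\|qB'\|$ in place of the sum over $n\le m-2$, and with $\|\int e^{-\theta a}A(da)\|<1$ in place of $\alpha(\theta)$. So there is only one solution with $\int e^{\theta y}\|\nu(y)\|dy<\infty$.

To construct it, choose $b\ge0$ with
\begin{equation}\label{mcond}
\beta:=\Gb(b)\,(1+c_0\|E\|/\varepsilon)\,\bar u(\theta+\varepsilon)<1 .
\end{equation}
In this section we put
\[
\cU g(x)=\Gb(x)\int g(x+a)U(da),\qquad \cM g(x)=\int_b^xg(y)Be^{(S-\theta)(x-y)}dy,\qquad \cK g=\cU\big(g-(\cM g)E\big).
\]
Take the weight $w(x)=e^{-(\theta+\varepsilon)x}$ for $x\ge b$ and $w(x)=w_0e^{\kappa(b-x)}$ for $x<b$. Let $c_1=\max_{0\le x\le b}\|e^{(\theta-S)x}E\|$. If $\|g\|\le w$, then $\|(\cM g)E\|$ is at most $c_0\|E\|w/\varepsilon$ on $[b,\infty)$ and at most $c_1w/\kappa$ on $[0,b)$. Thus $\|\cK g\|\le\beta w$ on $[b,\infty)$, while on $[0,b)$
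\[
\|\cK g\|\le(1+c_1/\kappa)\bar u(\kappa)\,w+(1+c_0\|E\|/\varepsilon)\bar u(\theta+\varepsilon)\le w/2
\]
for large $\kappa$ and $w_0$. So $\cK$ is again a contraction. For a row vector $C$, indexed by the pairs with a full configuration, define successively
\begin{equation}\label{msol}
\begin{gathered}
g=\sum_{k\ge0}(-\cK)^k\,\cU\big(e^{-\theta x}v+Ce^{(S-\theta)x}E\big),\qquad f=Ce^{(S-\theta)x}+\cM g,\qquad h=e^{-\theta x}v+fE-g,\\
\nu(y)=\int h(y+a)U(da),\qquad q=\Big[\iota Y(0)+\int(\nu+h)Y\,dx\Big]\big(I-B'Y(0)\big)^{-1}.
\end{gathered}
\end{equation}
The inverse exists because $\|Y(0)\|<1$. We have $\Gb\nu=\cU h=g$ and $\nu=O(e^{-(\theta+\varepsilon)x})$. With $\nu^+=\nu+h$, equations \eqref{m2} and \eqref{m3} hold. Since $f'=f(S-\theta)+gB$, equation \eqref{m1} holds if and only if $f(0)=qB$.

All quantities in \eqref{msol} are affine in $C$, so we may write
\begin{equation}\label{mdelta}
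f(0)-qB=C\Delta-R,
\end{equation}
with a square matrix $\Delta$ and a row vector $R$. If $C\Delta=0$, then \eqref{msol} with $v=0$ and $\iota=0$ solves the homogeneous system. Uniqueness gives $f=0$, and $f(b)=Ce^{(S-\theta)b}$ gives $C=0$. Hence $\Delta$ is invertible.

The argument for \eqref{outhigh} is unchanged. While the configuration is open, it evolves according to $L$ between arrivals, and the arrivals contribute the discounted jumps $qB'-q$. The open set is entered at those times $T_j+W_j^+$ with $W_j^+>0$ and $W_{j+1}=0$. After summing over types, their discounted count is $\int\nu^+-\int\nu=\int h$. This proves the following.

\begin{theorem}\label{thm2}
Consider the queue with Markov renewal arrivals, phase-type service times, an arbitrary patience distribution and any initial state. Let $\theta>0$ and $b$ satisfy \eqref{mcond}. Then the matrix $\Delta$ in \eqref{mdelta} is invertible. With $f$, $h$ and $q$ given by \eqref{msol} for $C=R\Delta^{-1}$,
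\begin{align*}
\hP_n(\theta)&=J_{n-m}+\int_0^\infty f(x)\pi_{n-m}(x)\,dx,&&n\ge m,\\
\hP_n(\theta)&=\Big[\iota+qB'-q+\int_0^\infty h(x)\,dx\Big](\theta-L)^{-1}\one_n,&&n<m,
\end{align*}
where $\one_n$ is the indicator column of the pairs with $n$ busy servers.
\end{theorem}

As before, \eqref{mcond} can be met for every $\theta>0$ if patience is finite almost surely, and for all large $\theta$ otherwise.

Theorem~\ref{thm2} also gives approximations for any service law with a density. Such a law lies within total variation distance $\epsilon$ of a finite mixture of Erlang laws, for any $\epsilon>0$. Start both systems empty and couple their service times. Then their values of $p_n(t)$ differ by at most $\epsilon$ times the expected number of arrivals in $[0,t]$.

\section{Spectral representation}\label{sec4}

We return to the $M/M/m+GI$ queue of Corollary~\ref{cor3}. For exponential patience the poles of $\hP_n$ are real, because $N(t)$ is a birth-death process. That explanation is not available for general patience, but the conclusion persists in a half-plane.

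\begin{theorem}\label{thm3}
Consider the $M/M/m+GI$ queue with almost surely finite patience and any initial state. Each $\hP_n$ extends meromorphically to $\Ree\theta>-m$. All its poles there are real and simple. They lie among the zeros $-\xi_j$ of $\Delta$, where $0=\xi_0<\xi_1<\dots$ is finite or increases to $m$. For every $c\in(0,m)$ different from the $\xi_j$,
\begin{equation}\label{expansion}
p_n(t)=\sum_{\xi_j<c}R_{jn}e^{-\xi_jt}+O(e^{-ct}),\qquad t\to\infty,
\end{equation}
where $R_{jn}$ is the residue of $\hP_n$ at $-\xi_j$. For $n_0\le m\le n$ it equals $\cF_{n_0}H_n/\partial_\theta\Delta$ at that point.

The half-plane is optimal. For all $m$, $\rho$ and $\epsilon>0$ there is a bounded patience distribution for which, with $n_0=0$, $\hP_{m-1}$ or $\hP_m$ has a non-real pole with $\Ree\theta>-m-\epsilon$.
\end{theorem}

We first continue the transforms. Fix $c$, put $\sigma=(m-c)/2$ and $\varepsilon=\sigma/4$, and choose $b$ so large that \eqref{cond} and the condition of Theorem~\ref{thm1} hold. The functions $\Phi$ and $\Psi$ are analytic for $\Ree s>\sigma$, and $\cF_n$ and $\Xi=\cF_{m-1}$ are polynomials in $\theta$. So $\Delta\hP_n$ is analytic there for $n\ge m$, by \eqref{C} and \eqref{high}. For Poisson arrivals $q_n=\rho\hP_n$. Hence $\hP_{m-1}=\phi(0)/\rho$, and the usual forward equations hold below level $m$:
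\begin{equation}\label{forward}
(\theta+\rho+n)\hP_n=\delta(n,n_0)+\rho\hP_{n-1}+(n+1)\hP_{n+1},\qquad0\le n<m,\quad \hP_{-1}=0 .
\end{equation}
Solving these downwards shows that $\Delta\hP_n$ is analytic for all $n$.

For $n_0=0$ we have $\rho\hP_{m-1}=f_1(0)/\Delta$ and $m\hP_m=f_2(0)/\Delta$. The vector $(f_1,f_2)$ is a nontrivial solution of the linear system \eqref{ode}, so it never vanishes. The zeros of $\Delta$ are thus exactly the poles of this pair of transforms. In particular they do not depend on $b$, and none is positive. At $\theta=0$ we have $f_1'=f_2'$, hence $f_1=f_2$, and $\cF_n=1$. So $\Delta(0)=0$.

Next we locate the zeros. Let $w(x)=\exp[x\Ree s-\Lambda(x)]$. From \eqref{ode},
\begin{align*}
\big(w\Imm(f_1\bar f_2)\big)'&=-(\Imm\theta)\,w\Ree(f_1\bar f_2),\\
\big(w|f_2|^2\big)'&=(\Ree s+\Lambda')\,w|f_2|^2-2m\,w\Ree(f_1\bar f_2).
\end{align*}
Both $f_1$ and $f_2$ are $O(e^{-(\Ree s-\varepsilon)x})$, and $2\varepsilon<\Ree s$. We may therefore integrate over $(0,\infty)$ with no contribution from infinity. Eliminating $\int w\Ree(f_1\bar f_2)$ gives
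\begin{equation}\label{weyl}
2m\Imm\big(f_1(0)\overline{f_2(0)}\big)=(\Imm\theta)\Big[|f_2(0)|^2+\int(\Ree s+\Lambda')\,w|f_2|^2dx\Big].
\end{equation}
The bracket is positive because $\Ree s>0$ and $f_2\not\equiv0$. The polynomials $\cF_n$ satisfy the Charlier recurrence $\rho\cF_{n+1}+n\cF_{n-1}=(\theta+\rho+n)\cF_n$. Multiplying it by $\rho^n\overline{\cF}_n/n!$ and summing imaginary parts yields
\begin{equation}\label{cd}
\frac{\rho^m}{(m-1)!}\Imm\big(\cF_m\overline{\cF}_{m-1}\big)=(\Imm\theta)\sum_{n<m}\frac{\rho^n}{n!}|\cF_n|^2 .
\end{equation}
By \eqref{weyl} and \eqref{cd}, for $\Imm\theta\ne0$ the two functions
\[
\frac\Delta{\cF_mf_2(0)}=\frac{f_1(0)}{f_2(0)}-\frac{\cF_{m-1}}{\cF_m},\qquad
\frac\Delta{\cF_{m-1}f_1(0)}=\frac{\cF_m}{\cF_{m-1}}-\frac{f_2(0)}{f_1(0)}
\]
are finite, and their imaginary parts have the sign of $\Imm\theta$. So $\Delta$ has only real zeros.

At such a zero, the nonzero vectors $(f_1(0),f_2(0))$ and $(\cF_{m-1},\cF_m)$ are proportional. One of the two denominators on the left is then nonzero. An analytic function with positive imaginary part above the real axis cannot have a multiple real zero, so the zero of $\Delta$ is simple.

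To invert the transform, let $|\Imm\theta|\to\infty$ in the strip $-c\le\Ree\theta\le1$. We have $\cU m=m\rho\Gb/s$. Since $\zeta$ is piecewise polynomial, integration by parts gives $\cU\zeta=O(|s|^{-1}e^{\varepsilon x})$. By \eqref{Kbound}, the functions $\Phi-1$, $\Phi'$, $\Psi$ and $\Psi'$ are all $O(|s|^{-1}e^{\varepsilon x})$. Since $\cF_n$ has degree $n$, it follows that $\Delta\sim\cF_m$ and $C=O(|s|^{-1})$. Thus $\phi$ and $\phi'$ are $O(|s|^{-1}e^{\varepsilon x})$. As $|\pi_k'|\le\rho$, one integration by parts in \eqref{high}, and one in \eqref{J}, give
\[
\hP_{m+k}-J_k=O(|s|^{-2}),\qquad J_k=O(|s|^{-1}).
\]
The system \eqref{forward} is diagonally dominant for large $|s|$, so $\hP_n-\delta(n,n_0)/s=O(|s|^{-2})$ for $n<m$.

The subtracted terms are analytic for $\Ree s>0$. They are the transforms of $\Prob[N(t)=n,V>t]$ and of $\delta(n,n_0)e^{-mt}$, which are both $O(e^{-ct})$. For the remaining terms the inversion integral converges absolutely. Moving its contour from $\Ree\theta=1$ to $\Ree\theta=-c$ gives \eqref{expansion} for almost every $t$, and right-continuity gives it for all $t$.

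It remains to prove optimality. Fix $0<\lambda<\min(\rho,\epsilon)$ and let $\Gb(x)=(\lambda/\rho)\one\{x<b\}$. For $x\ge b$ we have $(f_1,f_2)=e^{-sx}(1,m/s)$. On $[0,b]$ the system \eqref{ode} has the constant matrix
\[
M=\begin{pmatrix}-s&\lambda\\-m&\lambda\end{pmatrix},\qquad\text{with eigenvalues}\quad k_\pm=\tfrac12(\lambda-s\pm D),\quad D=\sqrt{(s+\lambda)^2-4m\lambda}.
\]
So $f_1(0)$, $f_2(0)$ and $\Delta$ continue analytically to all $s\ne0$. Where $D\ne0$,
\[
se^{sb}\Delta=(\cF_m,-\cF_{m-1})\,e^{-bM}(s,m)^{\mathsf T}=c_+e^{-k_+b}+c_-e^{-k_-b},
\]
with coefficients $c_\pm$ that do not depend on $b$.

One of $c_\pm$ can vanish only if $(s,m)^{\mathsf T}$ or $(\cF_{m-1},\cF_m)^{\mathsf T}$ is an eigenvector of $M$. The first case forces $s=m$. The second is a polynomial equation in $\theta$ of degree $2m$, with leading coefficient $(\lambda-\rho)\rho^{-2m}\ne0$. We can therefore choose a non-real $s_0$ with $\Ree s_0=-\lambda$ at which $c_+c_-\ne0$. There $D=D_0$ is nonzero and purely imaginary, and $dD/ds\ne0$, so $D$ is a local coordinate. Near $s_0$, $\Delta$ vanishes whenever
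\[
D=\frac{2\pi il}b+\frac1b\log\Big(-\frac{c_+}{c_-}\Big),\qquad l\in\mathbb Z .
\]
Choose $l$ with $|2\pi il/b-D_0|\le\pi/b$. By Rouch\'e's theorem, for large $b$ this equation has a root in any prescribed neighborhood of $s_0$. Since $(f_1(0),f_2(0))\ne0$, the root is a pole of $\hP_{m-1}$ or $\hP_m$. This proves Theorem~\ref{thm3}.

\section{First passage times}\label{sec5}

We return to the $GI/M/m+GI$ queue, with $n_0\le m$, and measure congestion by delay. Fix $b>0$ with $\Gb(b)>0$. Call customer $j$ \emph{late} if $W_j>b$ and $\tau_j>b$, and let $j_*$ be the first late customer. Then $T_{j_*}+b$ is the first time at which a customer who has waited for a time $b$ is still in the queue.

The variables $W_1,\dots,W_{j_*}$ do not change if every customer abandons after $\min(\tau_j,b)$. So we work in that system and apply Section~\ref{sec2} with $\Gb\,\one_{[0,b)}$ in place of $\Gb$. The condition of Theorem~\ref{thm1} then holds for every $\theta>0$, and $\phi=C$ on $[b,\infty)$. If $\zeta$ equals a constant $\zeta_\infty$ on $(b,\infty)$, then \eqref{ansatz} gives $\nu(y)=u(s)e^{-sy}(mC+\zeta_\infty)$ for $y>b$. Therefore
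\begin{equation}\label{late}
\sum_{j\ge1}\E\big[e^{-\theta T_j};\ j\text{ late}\big]=\Gb(b)\int_b^\infty e^{\theta y}\nu(y)\,dy=\Gb(b)u(s)e^{-mb}\Big(C+\frac{\zeta_\infty}m\Big),
\end{equation}
where $\Gb(b)$ refers to the original distribution. For our initial state, $\zeta_\infty=m\delta(n_0,m)$.

If $j$ is late, then at time $T_j+b$ none of its predecessors is waiting and $m$ of them are in service. So $W_j^+-b=W_j-b$ is exponential with rate $m$ and independent of the past. The later waiting times thus evolve as in a system started with $\zeta=me^{mb}\one\{x>b\}$. The derivation of $\nu$ in Section~\ref{sec2} uses the initial queue only through the law of $V$, so \eqref{late} applies to that system too. Write $X$ and $X_*$ for the values of \eqref{late} in the two systems. Restarting at $T_{j_*}$ gives $X=\E[e^{-\theta T_{j_*}}](1+X_*)$, and we obtain the following.

\begin{theorem}\label{thm4}
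For the $GI/M/m+GI$ queue with $n_0\le m$, the first time at which a waiting time exceeds $b$ has the Laplace transform
\[
\E\big[e^{-\theta(T_{j_*}+b)}\big]=\frac{\Gb(b)\,u(s)\,e^{-sb}\,[C+\delta(n_0,m)]}{1+\Gb(b)\,u(s)\,[1+e^{-mb}C_*]},\qquad\theta>0 .
\]
Here $C$ is given by \eqref{C} for the survival function $\Gb\,\one_{[0,b)}$. The constant $C_*$ is the same expression with $\zeta=me^{mb}\one\{x>b\}$ and without the term $\cF_{n_0}$.
\end{theorem}

\end{document}
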